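\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{maintheorem}{Theorem}

\newcommand{\XX}{\mathfrak{X}^1_{\mu}(M)}
\newcommand{\GG}{\mathcal{G}^1_{\mu}(M)}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Divergence-free star vector fields are Anosov]
{A simple proof that divergence-free star vector fields are Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ferreira, a divergence-free vector field is nonsingular and
Anosov as soon as all its $C^1$-small divergence-free perturbations have only
hyperbolic singularities and closed orbits.

We give a simpler proof, valid in every dimension $n\geq3$. It quotes only the
ergodic closing lemma, the connecting lemma and generic transitivity. The
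remaining steps are linear algebra, two explicit local perturbations and the
intermediate value theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Throughout, $M$ is a smooth Riemannian manifold of dimension $n\geq3$, closed
and connected, and $\mu$ is the probability measure given by a smooth volume
form. We put $d=n-1$ and write $\XX$ for the Banach space of divergence-free
$C^1$ vector fields. All perturbations and limits of vector fields are taken
in this space.

The flow of $X\in\XX$ is denoted by $X^t$, its set of zeros by $Sing(X)$ and
the set of points on its closed orbits by $Per(X)$. For $x\notin Sing(X)$ we
identify the normal space $N_x=X(x)^{\perp}$ with $T_xM/\R X(x)$. The
derivative $DX^t_x$ then induces a map $P^t_X(x)\colon N_x\to N_{X^t(x)}$, the
\emph{linear Poincar\'e flow}. We shorten it to $P^t$ when the field and the
point are clear.

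\begin{definition}
A nonsingular field $X$ is \emph{Anosov} if there are a continuous
$P^t_X$-invariant splitting $N=E\oplus F$ over $M$ and $T>0$ such that
$\|P_X^{T}|_{E_x}\|\leq1/2$ and $\|P_X^{-T}|_{F_x}\|\leq1/2$ for all $x\in M$.
\end{definition}

\begin{definition}
The set $\GG$ of \emph{divergence-free star vector fields} is the interior, in
$\XX$, of the set of fields whose singularities and closed orbits are all
hyperbolic.
\end{definition}

The star condition comes from the work of Liao \cite{L} and Ma\~n\'e \cite{M}
on the stability conjecture. With no invariant volume, it implies Axiom~A for
diffeomorphisms (Aoki \cite{Ao}, Hayashi \cite{H1}) and for nonsingular flows
(Gan and Wen \cite{GW}), while the Lorenz attractor shows that singularities
can be an obstruction. For divergence-free fields there is no such exception.
The next theorem is due to Bessa and Rocha \cite{BR2} for $n=3$, and it is the
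main result of Ferreira \cite{F} for $n\geq4$. A Hamiltonian counterpart is
proved in \cite{BRT}.

\begin{maintheorem}\label{main}
Every $X\in\GG$ is nonsingular and Anosov.
\end{maintheorem}

The proof in \cite{F} obtains domination from two perturbation theorems for
flows: a dichotomy of Bonatti--Gourmelon--Vivier type \cite{BGV,BR1} and a
theorem of Bochi--Viana type on Lyapunov exponents \cite{BV,BR0}. It excludes
singularities through Sternberg's linearization and a theorem of Vivier
\cite{V}. It also calls on Oseledets' theorem, Zuppa's regularization and the
pasting lemma. Our proof uses none of these. Of the three perturbation
theorems that we quote, two already enter Ferreira's proof, and the third, the
connecting lemma, is the tool behind one of those two.

There are three main steps.

First we prove the classical estimates of Liao and Ma\~n\'e on closed orbits.
Contraction comes from averaging a trace over choices of signs, and domination
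follows from it by a short form of Ma\~n\'e's argument for moving an unstable
vector into the stable bundle.

Next, a single vector shows that this domination cannot hold near a
singularity. The obstruction is the one in \cite{V}. We avoid linearization by
passing to a limit of flow directions, an idea of Li, Gan and Wen \cite{LGW}.

Finally, all closed orbits of all fields near $X$ must be shown to have the
same index. This is left implicit in \cite[Lemma 3.2]{F}. Arbieto and Catalan
\cite{AC} prove it for diffeomorphisms and outline the case of nonsingular
flows. Like them, and following \cite{ABCDW,GW}, we create a heterodimensional
cycle and close orbits along it. However, we read the index from averages of
singular values, which are continuous in the field and affine in the measure.
So no reduction to consecutive indices, real eigenvalues or a one-dimensional
central bundle is required. The same averages, taken with respect to $\mu$,
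compare the indices of different fields, so we never need to know that $X$
itself has a closed orbit.

Section~\ref{aux} collects the perturbation tools, Section~\ref{lemmas}
carries out the three steps, and Section~\ref{proof} deduces
Theorem~\ref{main} by Ma\~n\'e's ergodic closing argument (see \cite{M}, and
\cite{SGW} for flows).

\section{Definitions and auxiliary results}\label{aux}

A closed orbit $\gamma$ of $Y\in\XX$ carries a unique invariant probability
$\nu_\gamma$. If $\gamma$ is hyperbolic, we write $N^s\oplus N^u$ for its
splitting, $W^s(\gamma)$ and $W^u(\gamma)$ for its invariant manifolds, and
$\ind(\gamma)=\dim N^u$ for its \emph{index}. The return map preserves volume,
so $1\leq\ind(\gamma)\leq d-1$. The continuation of $\gamma$ for a nearby
field keeps the name $\gamma$.

\begin{definition}
An invariant splitting $N=E\oplus F$ into nonzero subbundles over a regular
orbit is \emph{$\ell$-dominated} if $|P^\ell s|\leq\frac12|P^\ell u|$ for all
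points $x$ of the orbit and all unit vectors $s\in E_x$, $u\in F_x$.
\end{definition}

The inequality itself forces $E_x\cap F_x=\{0\}$. Hence $\ell$-domination
passes to limits of fields, points and subspaces. Decomposing $v$ along
$E\oplus F$ gives
\begin{equation}\label{dom}
|P^{k\ell}s|=O\big(2^{-k}|P^{k\ell}v|\big)\quad\text{as }k\to+\infty,
\qquad s\in E_x,\ v\in N_x\setminus E_x,
\end{equation}
and likewise for $F$ in negative time. In particular the splitting is
determined by $\dim F$: if $E\neq E'$ were two choices of equal dimension,
vectors in $E\setminus E'$ and in $E'\setminus E$ would each grow more slowly
than the other.

Here are the three results that we quote. The first is Ma\~n\'e's ergodic
closing lemma \cite{M}, in Arnaud's conservative version \cite{Ar}. We state
it in terms of measures, which amounts to applying it at a Birkhoff generic
point.

\begin{theorem}\label{ecl}
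Let $\nu$ be an ergodic probability of $Y\in\XX$ with $\nu(Sing(Y))=0$. There
are fields $Y_k\to Y$ with closed orbits $\Gamma_k$ such that
$\nu_{\Gamma_k}\to\nu$ in the weak$^*$ topology.
\end{theorem}

The second is Hayashi's connecting lemma \cite{H2}, in the conservative
version of Wen and Xia \cite{WX}.

\begin{theorem}\label{cl}
Let $\mathcal V$ be a neighborhood of $Y\in\XX$ and let
$z\notin Sing(Y)\cup Per(Y)$. There is $T>0$ such that every neighborhood
$\Delta$ of the arc $Y^{[0,T]}(z)$ contains a neighborhood $B$ of $z$ with the
following property. If $x,y\notin\Delta$, and both the forward orbit of $x$
and the backward orbit of $y$ meet $B$, then $y$ is on the forward orbit of
$x$ for some field in $\mathcal V$ that equals $Y$ outside $\Delta$.
\end{theorem}

The third is due to Bessa \cite{B}, after Bonatti and Crovisier \cite{BC}.

\begin{theorem}\label{trans}
The topologically transitive fields are dense in $\XX$.
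\end{theorem}

We also need Franks' lemma (see \cite{Fr,BR1}) with a constant that does not
depend on the field, so we include a proof. For an affine divergence-free
field $V$ on $\R^d$, let $W_V$ be a smooth divergence-free field that is
supported in the unit ball, equals $V$ on the ball of radius $1/2$, and
depends linearly on $V$. As $d\geq2$, it is obtained by cutting off a
primitive of the closed form $\iota_V(dy_1\wedge\dots\wedge dy_d)$.

\begin{lemma}\label{franks}
Given $K,\delta>0$ there is $\epsilon>0$ with the following property. Let
$Y\in\XX$ satisfy $\|Y\|_{C^1}\leq K$, let $t\mapsto Y^t(x)$ be injective on
$[0,1]$, and let $L\in SL(N_x)$ satisfy $\|L-I\|\leq\epsilon$. Then
$P^1_{Y+Z}(x)=P^1_Y(x)L$ for some $Z\in\XX$ with $\|Z\|_{C^1}\leq\delta$ that
vanishes on $Y^{[0,1]}(x)$ and is supported in any given neighborhood of
$Y^{[1/3,2/3]}(x)$.
\end{lemma}

\begin{proof}
Fix a smooth function $\beta$ of integral one supported in $[1/3,2/3]$. The
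endomorphisms $H=\beta(t)P_Y^t(\log L)P_Y^{-t}$ of $N_{Y^t(x)}$ are traceless,
$C^1$ in $t$, and of norm $O(\epsilon)$. If $Z$ vanishes on the arc and $DZ$
induces $H$ on $N$, the variational equation gives
$P^t_{Y+Z}(x)=P^t_Y(x)\exp\big((\int_0^t\beta)\log L\big)$, as required.

These conditions are linear in $(Z,H)$. Using a partition of unity of
multiplicity two in $t$, we may assume that $H$ is supported in a short
subarc. Take coordinates $(\xi,y)\in\R\times\R^d$ from a fixed finite
volume-preserving atlas, and rotate them so that the subarc is a $C^2$ graph
$y=g(\xi)$ with $|g'|\leq1$. Identify $N$ with $\{0\}\times\R^d$ and set
\[
Z(\xi,y)=\Big(0,\ r\,W_{H(\xi)}\Big(\frac{y-g(\xi)}{r}\Big)\Big).
\]
This field is divergence-free, vanishes on the graph and has the required
derivative there. As $r\to0$ its support shrinks to the subarc and
$\|Z\|_{C^1}\leq C\sup\|H\|+O(r)$, where $C$ depends only on the atlas.
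\end{proof}

\section{Auxiliary lemmas}\label{lemmas}

From now on $X\in\GG$ is fixed. We begin with the estimates on closed orbits.

\begin{lemma}\label{per}
There are an open ball $\U\subset\GG$ centered at $X$ and an integer
$\ell\geq1$ such that, for each closed orbit $\gamma$ of each $Y\in\U$,
\begin{enumerate}
\item[(a)] $\int\log\|P_Y^{\ell}|_{N^s}\|\,d\nu_\gamma\leq-1$ and
$\int\log\|P_Y^{-\ell}|_{N^u}\|\,d\nu_\gamma\leq-1$;
\item[(b)] the splitting $N^s\oplus N^u$ is $\ell$-dominated.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta$ so that the $2\delta$-ball around $X$ lies in $\GG$, and let
$\U$ be the $\delta$-ball. Choose $K$ so that $\|Y\|_{C^1}\leq K$ and
$\|P^t_Y\|\leq e^{K|t|}$ on $\U$, and take $\epsilon$ from Lemma~\ref{franks}.
Fix $\eta\in(0,1/3)$ so small that any linear map from a proper subspace
$V\subset N_x$ to $N_x$ that is $3\eta$-close to the inclusion extends, by a
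homothety on $V^\perp$, to an element of $SL(N_x)$ that is $\epsilon$-close to
$I$. Applying Lemma~\ref{franks} with disjoint supports, we get:
\begin{itemize}
\item[$(*)$] if such maps are inserted in the linear Poincar\'e flow of a
closed orbit of period greater than $1$, at times at least $1$ apart, the
resulting return map is hyperbolic.
\end{itemize}
Put $c=\eta^2/2$ and fix $\ell$ with $c^2(1+c)^{\ell-1}\geq e^2$. Then also
$\eta(1+\eta)^\ell\geq e^2$. We first treat orbits $\gamma$ whose period $\pi$
is large in terms of $d,K,\eta,\ell$.

\smallskip
\emph{Proof of} (a). Take $x\in\gamma$ and $m=\lfloor\pi/\ell\rfloor$. Cut the
orbit at the times $0,\ell,\dots,(m-1)\ell,\pi$, and write accordingly
$P^\pi|_{N^s_x}=A_{m-1}\cdots A_0$. Choose unit vectors with
$A_ka_k=\|A_k\|b_{k+1}$, put $b_0=b_m$, and let
$R_kv=\langle v,b_k\rangle a_k$. Then
\[
\operatorname{tr}(A_{m-1}R_{m-1}\cdots A_0R_0)=\prod_{k<m}\|A_k\|.
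\]
On $N^s$, insert the factor $1+\eta$ at each of the times
$0,1,\dots,m\ell-1$, and a further factor $I+\omega_k\eta R_k$ at time
$k\ell$, where $\omega_k=\pm1$. The return map on $N^s_x$ becomes
\[
(1+\eta)^{m\ell}A_{m-1}(I+\omega_{m-1}\eta R_{m-1})\cdots
A_0(I+\omega_0\eta R_0).
\]
By $(*)$, no eigenvalue crosses the unit circle while the inserted maps move
linearly to the identity. So this map has spectral radius less than $1$, and
its trace has modulus at most $d$. Multiply the trace by
$\omega_0\cdots\omega_{m-1}$ and average over all signs. Only the term
containing every $R_k$ survives, whence
$(1+\eta)^{m\ell}\eta^m\prod\|A_k\|\leq d$. Therefore
\begin{equation}\label{prod}
\|P^\pi|_{N^s_x}\|\leq\prod_{k<m}\|A_k\|\leq d\,e^{-2m}.
\end{equation}
The last piece has length between $\ell$ and $2\ell$, so
\[
\sum_{k<m}\log\|P^\ell|_{N^s_{Y^{k\ell}(x)}}\|\leq K\ell+\log d-2m\leq-m
\]
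for large $\pi$. Integration in $x$ gives the first half of (a). Replacing $Y$
by $-Y$ gives the second half, and the bound
$\|P^{-\pi}|_{N^u_x}\|\leq d\,e^{-2m}$.

\smallskip
\emph{Proof of} (b). Call a sequence of nonzero vectors $v_j\in N_{Y^j(y)}$,
$0\leq j\leq r$, a \emph{chain} if $y\in\gamma$, $1\leq r\leq\ell+1$ and
$|v_{j+1}-P^1v_j|\leq\eta|P^1v_j|$ for $j<r$. We claim that, for large $\pi$,
no chain has $v_0\in N^u$ and $v_r\in N^s$.

Suppose that one does, with $|v_0|=1$. All the $|v_j|$ lie between two
positive constants independent of $\gamma$. Put $v_r'=v_r+P^{r-\pi}v_0$. By
\eqref{prod} and its unstable version,
\[
v_r'=v_r+o(1)\quad\text{and}\quad P^{\pi-r}v_r'=v_0+o(1),
\]
uniformly as $\pi\to\infty$. So $v_0,\dots,v_{r-1},v_r',v_0$ goes once around
$\gamma$ with relative errors at most $2\eta$. Inserting maps on lines to
correct these errors produces a return map with eigenvalue $1$. This
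contradicts $(*)$ and proves the claim.

In particular, for $s\in N^s_x$ and $u\in N^u_x$ the pair $P^{-1}u,\,-s$ is
not a chain. Thus $\eta|u|\leq|s+u|$, and so
\begin{equation}\label{angle}
c|s|\leq\eta|s+u|.
\end{equation}
Now assume that $s$ and $u$ are unit vectors with $|P^\ell u|<2|P^\ell s|$,
and consider the sequence
\[
P^{-1}u,\qquad P^j\big(u+c(1+c)^js\big)\ \ (0\leq j<\ell),\qquad
c(1+c)^{\ell-1}P^\ell s.
\]
Its first error has norm $c\leq\eta$. Each later error $v_{j+1}-P^1v_j$ is at
most $c$ times as long as the stable component of $P^1v_j$; for the last
error, $-P^\ell u$, this follows from the choice of $\ell$. By \eqref{angle}
the sequence is a chain from $N^u$ to $N^s$, which is impossible.

\smallskip
We have proved (a) and (b) for periods greater than some $\tau$, and both
remain true when $\ell$ is replaced by a multiple. Closed orbits of period at
most $\tau$ of fields tending to $X$ accumulate on singularities or closed
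orbits of $X$, and these are hyperbolic. So, if $\U$ is small, they are
continuations of finitely many hyperbolic closed orbits of $X$. Passing to a
multiple of $\ell$ and shrinking $\U$ again takes care of them.
\end{proof}

\begin{lemma}\label{sing}
Every $x\in M$ is a limit of points $x_k\in Per(X_k)$ with $X_k\to X$.
Moreover, $Sing(X)=\emptyset$.
\end{lemma}

\begin{proof}
The set of such limits is closed. By Theorem~\ref{ecl} it contains the support
of every ergodic measure that is not carried by a singularity. Since $Sing(X)$
is finite, the ergodic decomposition of $\mu$ shows that this set has full
volume, so it is $M$. By Lemma~\ref{per}(b), every regular orbit of $X$
therefore has an $\ell$-dominated splitting.

Suppose that $X(p)=0$. The map $A=DX(p)$ is hyperbolic and traceless, so the
least and the greatest real parts of its eigenvalues satisfy
$\lambda_-<0<\lambda_+$. Taking real parts of eigenvectors, we find
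independent vectors $e_-,e_+$ with $|e^{tA}e_\pm|\leq Ce^{\lambda_\pm t}$ for
all $t\in\R$. Put $w=e_-+e_+$ and $y_k=\exp_p(A^{-1}w/k)$. Then
$kX(y_k)\to w$ and $DX^t_{y_k}\to e^{tA}$ for each $t$. Hence $P^t_X(y_k)$
converges to the map
\[
Q^t\colon T_pM/\R w\longrightarrow T_pM/\R e^{tA}w
\]
induced by $e^{tA}$. Along a subsequence, the splittings at $y_k$ converge to
an $\ell$-dominated splitting $E\oplus F$ for $Q^t$.

Let $v\neq0$ be the common class of $e_-$ and $-e_+$ modulo $w$. It satisfies
both $|Q^tv|\leq Ce^{\lambda_-t}$ and $|Q^tv|\leq Ce^{\lambda_+t}$. If
$v\notin E$, then \eqref{dom} gives, for every $s\in E$,
\[
|s|\leq\|e^{-k\ell A}\|\,|Q^{k\ell}s|
=O\big(2^{-k}\|e^{-k\ell A}\|e^{\lambda_-k\ell}\big)\longrightarrow0,
\]
because $\|e^{-tA}\|e^{\lambda_-t}$ grows at most polynomially as
$t\to+\infty$. As $E\neq\{0\}$, we must have $v\in E$. Reversing time gives
$v\in F$, a contradiction.
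\end{proof}

We turn to the indices. The next lemma does not use the star condition.

\begin{lemma}\label{cycle}
Let a field in $\XX$ have hyperbolic closed orbits $\gamma_1,\gamma_2$ with
$\ind(\gamma_1)>\ind(\gamma_2)$. Arbitrarily close to it there is a field $Y$
such that, for every $\theta\in(0,1)$, some fields $Y_k\to Y$ have closed
orbits $\Gamma_k$ with
$\nu_{\Gamma_k}\to\theta\nu_{\gamma_1}+(1-\theta)\nu_{\gamma_2}$.
\end{lemma}

\begin{proof}
\emph{Creating a cycle.} We work in a neighborhood where both orbits persist.
For a nonempty open set $O\subset M$, the condition
$W^u(\gamma_1)\cap O\neq\emptyset$ is open. It is also dense. Indeed, by
Theorem~\ref{trans} we may start from a field $Y$ for which some $y\in O$ has
a dense backward orbit. Apply Theorem~\ref{cl} with
$z\in W^u(\gamma_1)\setminus\gamma_1$ and $x=Y^{-1}(z)$, taking $\Delta$ away
from $y$, $\gamma_1$ and the backward orbit of $x$. This puts $y$ in
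$W^u(\gamma_1)$.

By Baire's theorem we may thus assume that $W^u(\gamma_1)$ is dense. Take
$z\in W^s(\gamma_2)\setminus\gamma_2$. If $z\notin W^u(\gamma_1)$, apply
Theorem~\ref{cl} at $z$ with $y=Y^{T+1}(z)$. Take $\Delta$ away from
$\gamma_2$, the forward orbit of $y$ and $W^u_{loc}(\gamma_1)$, and take
$x\in W^u_{loc}(\gamma_1)$ whose forward orbit meets $B$. In either case we
obtain a point $z_1\in W^u(\gamma_1)\cap W^s(\gamma_2)$.

The two manifolds determine subspaces $U,S\subset N_{z_1}$ with
$\dim U+\dim S>d$. So $LU+S=N_{z_1}$ for some $L\in SL(N_{z_1})$ arbitrarily
close to $I$, and Lemma~\ref{franks} makes the intersection transverse, hence
persistent. Repeating the two preceding paragraphs with the orbits exchanged,
we reach a field $Y$ that also has a point
$z_2\in W^u(\gamma_2)\cap W^s(\gamma_1)$.

\smallskip
\emph{Closing it.} By the Hartman--Grobman theorem, a Poincar\'e map of
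$\gamma_1$ is locally conjugate to its linear part $(\Lambda_s,\Lambda_u)$.
The orbits of $z_2$ and $z_1$ pass through points $(a,0)$ and $(0,b)$. The
points $(\Lambda_s^ja,\Lambda_u^{j-m}b)$, $0\leq j\leq m$, therefore lie on an
orbit segment whose ends tend to $z_2$ and $z_1$ as $m\to\infty$. It follows
the orbit of $z_2$, turns $m$ times around $\gamma_1$, and follows the orbit
of $z_1$. The time it spends outside any given neighborhood of $\gamma_1$ is
bounded in $m$. There are similar segments from near $z_1$ to near $z_2$ that
turn around $\gamma_2$. Choose a sequence of pairs of such segments, indexed
by $k$, whose durations tend to infinity with ratio tending to
$\theta/(1-\theta)$. It remains to join their ends.

Near $z_1$ take a small volume-preserving coordinate box
$\{|\xi|\leq h,\ |y|\leq r\}$ in which $Y=(Y',Y'')\in\R\times\R^d$ has $Y'>0$,
and which the cycle meets in a single graph $y=g(\xi)$ with $|g|<r/2$. For
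large $k$ the two segments meet the box only in their end pieces. Prolonged
across the box, these are graphs that tend to $g$ in $C^2$, since they solve
the $C^1$ equation $dy/d\xi=Y''/Y'$. Interpolate from the incoming graph to
the outgoing one with a fixed cutoff function, obtaining $g_k\to g$ in $C^2$.
The vectors
\[
V_k(\xi)=Y'(\xi,g_k(\xi))\,\frac{dg_k}{d\xi}(\xi)-Y''(\xi,g_k(\xi))
\]
vanish near $\xi=\pm h$ and tend to $0$ in $C^1$. Regard each of them as a
constant field on $\R^d$. Adding to $Y$ the divergence-free field
$(0,W_{V_k(\xi)}(y/r))$ turns the graph of $g_k$ into a piece of orbit. The
same construction at $z_2$ completes $Y_k$ and $\Gamma_k$.
\end{proof}

By Lemma~\ref{sing} we may shrink the ball $\U$ so that its elements are
nonsingular.

\begin{lemma}\label{index}
All closed orbits of all fields in $\U$ have the same index.
\end{lemma}

\begin{proof}
Let $\sigma_1\geq\dots\geq\sigma_d$ denote singular values. For $Y\in\U$ and a
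$Y$-invariant probability $\nu$, set
\[
\chi_j(Y,\nu)=\int\log\sigma_j\big(P^\ell_Y(x)\big)\,d\nu(x).
\]
This is continuous in $(Y,\nu)$ and affine in $\nu$. Say that $(Y,\nu)$ has
\emph{type} $i$ if $\chi_j\geq1$ for $j\leq i$ and $\chi_j\leq-1$ for $j>i$.
On a closed orbit $\gamma$ of index $i$, the minimax principle gives
$\sigma_{i+1}(P^\ell)\leq\|P^\ell|_{N^s}\|$ and
$\sigma_i(P^\ell)\geq\|(P^{\ell}|_{N^u})^{-1}\|^{-1}$. So $(Y,\nu_\gamma)$ has
type $i$, by Lemma~\ref{per}(a).

Suppose that one field in $\U$ has closed orbits with
$i=\ind(\gamma_1)>\ind(\gamma_2)$, and take $Y\in\U$ from Lemma~\ref{cycle}.
The function $\chi_i(Y,\cdot)$ is positive at $\nu_{\gamma_1}$ and negative at
$\nu_{\gamma_2}$, so it vanishes at some convex combination of them. For that
combination $\chi_i(Y_k,\nu_{\Gamma_k})\to0$, although $|\chi_i|\geq1$ on
closed orbits. Thus the closed orbits of any single field in $\U$ share one
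index.

Now let $\U_i$ be the set of $Y\in\U$ such that $(Y,\mu)$ has type $i$. If
$Y\in\U$ has a closed orbit of index $i$, this orbit persists, so all closed
orbits of all fields near $Y$ have index $i$. By Theorem~\ref{ecl}, $(Y,\nu)$
has type $i$ for every ergodic $\nu$, and the ergodic decomposition of $\mu$
gives $Y\in\U_i$. Fields with a closed orbit are dense in $\U$, again by
Theorem~\ref{ecl}. The sets $\U_1,\dots,\U_{d-1}$, which are disjoint and
closed in $\U$, therefore cover $\U$. Since $\U$ is connected, only one of
them is nonempty.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We know from Lemma~\ref{sing} that $X$ is nonsingular. Let $i$ be the index
given by Lemma~\ref{index}. By Lemmas~\ref{per}(b) and~\ref{sing}, every orbit
of $X$ has an $\ell$-dominated splitting $E\oplus F$ with $\dim F=i$. Such
splittings are unique and pass to limits. Hence $E$ and $F$ are continuous
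invariant bundles over $M$, and $N^s_{x_k}\to E_x$ whenever $X_k\to X$,
$x_k\in Per(X_k)$ and $x_k\to x$.

Consider the continuous function $\varphi(x)=\log\|P^\ell_X|_{E_x}\|$. Given
an ergodic probability $\nu$ of $X$, take $X_k\to X$ and $\Gamma_k$ from
Theorem~\ref{ecl}. By the last paragraph,
\[
\sup_{x\in\Gamma_k}\big|\log\|P^\ell_{X_k}|_{N^s_x}\|-\varphi(x)\big|
\longrightarrow0,
\]
so Lemma~\ref{per}(a) yields $\int\varphi\,d\nu\leq-1$. The same then holds
for every invariant probability. It follows that, for all large $m$ and all
$x\in M$,
\[
\frac1{m\ell}\int_0^{m\ell}\varphi(X^t(x))\,dt\leq-\frac12,
\]
since otherwise a limit of time averages would be an invariant probability
with $\int\varphi\,d\nu\geq-1/2$. Thus for each $x$ there is $r\in[0,\ell]$
with $\sum_{k<m}\varphi(X^{r+k\ell}(x))\leq-m/2$, and
\[
\|P_X^{m\ell}|_{E_x}\|\leq e^{2K\ell}\,\|P_X^{m\ell}|_{E_{X^r(x)}}\|
\leq e^{2K\ell-m/2}\leq\frac12
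\]
once $m$ is large enough. The same argument for $-X$ gives
$\|P_X^{-m\ell}|_{F_x}\|\leq1/2$ for all large $m$ and all $x\in M$. So $X$ is
Anosov. \qed

\end{document}
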